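\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\fid}{\mathcal F}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Exactly optimal $N\to M$ cloning in unmodulated spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the free evolution of a spin network can reach the optimal cloning fidelity exactly, for any number $N$ of originals and any number $M$ of copies. The network contains only static $XY$ bonds, Ising bonds and local fields. Originals and clones are single spins, and the blank is a product of $\sigma_z$ eigenstates. Both the phase covariant and the universal cloner are obtained with $O(NM^2)$ spins. Earlier optimal networks of this type were limited to $N=1$ and, for $M>2$, required a blank entangled across the network. If the blank may contain singlet pairs, we also obtain a cloning time $O(M^2)$ with bounded couplings. We bound the phase covariant fidelity in terms of the number of excitations in the blank, and show that one further excitation is enough to attain the bound. The construction extends to qudits of any dimension.
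\end{abstract}

\maketitle

\section{Introduction}

An unknown quantum state cannot be duplicated~\cite{WZ}, but it can be copied approximately~\cite{BH}. The best fidelity of $M$ copies made from $N$ originals depends on what is known about the input. It has been determined for the universal cloner, which treats all pure states alike~\cite{GM,Werner,KW}, and for the phase covariant cloner (PCC), which is tailored to the equator of the Bloch sphere~\cite{Bruss,DM}.

De Chiara, Fazio, Macchiavello, Montangero and Palma~\cite{DC1,DC2} asked how closely these bounds can be approached if one only prepares a network of permanently coupled spins and waits. They found that an $XY$ star with a polarized blank is an optimal $1\to2$ PCC. Their other networks fall short. The $1\to M$ fidelity is $\frac12(1+M^{-1/2})$, which tends to $1/2$ while the optimum tends to $3/4$. For $N>1$ a numerical search gave, for instance, $0.786$ against the optimal $0.895$ in the $2\to8$ case. They suggested that multi-spin couplings could close the gap.

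Later work closed it for a single original, at the price of an entangled blank. Chen \emph{et al.}~\cite{Chen} obtained the optimal $1\to M$ PCC from an $XXZ$ star whose outer spins start in a Dicke state. Jiang, Chen and Wan~\cite{Jiang} obtained the optimal universal $1\to M$ cloner from an entangled state of $2M-2$ spins. Kay~\cite{KayCo} starts from a product state, again with $N=1$, but alternates several Hamiltonians with gates. Even the blank of Ref.~\cite{Chen} is not easy to produce without control: a static network that prepares the two-excitation Dicke state was given only recently~\cite{Dutta}. We know of no earlier static spin network cloner which is optimal for $N>1$, or for $M>2$ with a product blank.

Here we remove both restrictions. For all $N<M$ we construct networks with two-spin, excitation-conserving couplings and a product blank that are exactly optimal. In our networks one extra excitation, the pointer, reads the input into its own position and then writes the clones.

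Several ingredients are borrowed. The pointer is a Feynman clock~\cite{Feynman}, and we condition its motion on other spins by the two-spin device of Nagaj~\cite{Nagaj}. His universal Hamiltonian does not conserve excitations and completes its task only with some probability. Reading and writing follow the sequential generation of matrix product states~\cite{Schon}, which was applied to cloning in Refs.~\cite{Delgado,Dang}. The use of even and odd sectors with commensurate spectra comes from perfect state transfer~\cite{Christandl,KayRev}, and engineered extensions of a fixed system were used for encoded transfer in Ref.~\cite{KayExt}. What has to be added is a way of switching permanent exchange bonds on and off exactly, and of capturing the excitations of a product state, which all begin to move at once.

Section~\ref{sec:opt} derives the bounds to be reached. Section~\ref{sec:model} defines the model, states the theorem on which our cloners rest, and gives the common part of its proof. The proof is completed in Sec.~\ref{sec:singlet} for a blank with singlet pairs and in Sec.~\ref{sec:product} for a product blank. Sections~\ref{sec:pcc}, \ref{sec:univ} and \ref{sec:qudit} treat phase covariant, universal and qudit cloning. Section~\ref{sec:concl} discusses the costs and what remains open.

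\section{Optimal fidelities}
\label{sec:opt}

A spin in the state $\ket1$ is an excitation, and the number of excitations of a state is its \emph{weight}. We write $\ket{N,k}$ for the normalized symmetric (Dicke) state of $N$ spins with weight $k$. For an equatorial input $\ket\psi=(\ket0+e^{i\varphi}\ket1)/\sqrt2$,
\begin{equation}
\ket\psi^{\otimes N}=\sum_{k=0}^N c_ke^{ik\varphi}\ket{N,k},\qquad c_k^2=2^{-N}\binom Nk .
\end{equation}
Any cloner, together with its ancillas, is an isometry $\ket{N,k}\mapsto\ket{\Psi_k}$. Let $\gamma_{k,s}$ be the norm of the component of $\ket{\Psi_k}$ in which the clones have weight $k+s$. Then $\sum_s\gamma_{k,s}^2=1$, and $\gamma_{k,s}=0$ unless $0\le k+s\le M$.

Let $S^+$ be the sum of $\sigma^+=\ket1\bra0$ over the clones. The single-copy fidelity, averaged over the clones and over $\varphi$, is
\begin{equation}
\fid=\frac12+\frac1M\sum_{k=0}^{N-1}c_kc_{k+1}\,\mathrm{Re}\bra{\Psi_{k+1}}S^+\ket{\Psi_k}.
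\end{equation}
On states of weight $j$ the operator $S^+$ has norm $b_j=\sqrt{(j+1)(M-j)}$. Hence
\begin{equation}
\fid\le\frac12+\frac1M\sum_{k,s}c_kc_{k+1}\,\gamma_{k,s}\gamma_{k+1,s}\,b_{k+s}.
\label{eq:bound}
\end{equation}
Equality holds, for every clone and every $\varphi$, for the map
\begin{equation}
\ket{N,k}\mapsto\ket{\beta_k}=\sum_s\gamma_{k,s}\ket{M,k+s}\ket{e_s},
\label{eq:beta}
\end{equation}
where the ancilla states $\ket{e_s}$ are orthonormal. The optimal fidelity $\fid_{\rm PCC}$ is therefore the maximum of the right side of Eq.~\eqref{eq:bound}. This is the maximization studied by D'Ariano and Macchiavello~\cite{DM}. For even $M-N$ their solution has only $s=(M-N)/2$. For odd $M-N$ they find no general closed form, and we shall not need one.

Suppose that the dynamics conserves the weight and that the blank, meaning all spins other than the originals, has at most $Q$ excitations. Then only $s\le Q$ occurs. We denote by $\fid_Q$ the maximum of Eq.~\eqref{eq:bound} under this restriction, so that $\fid_M=\fid_{\rm PCC}$.

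The optimal universal cloner is~\cite{Werner,KW}
\begin{equation}
\rho\mapsto\frac{N+1}{M+1}\,P_M(\rho\otimes\openone)P_M ,
\label{eq:werner}
\end{equation}
where $P_M$ projects on the symmetric subspace. Its single-copy fidelity is
\begin{equation}
\fid_{\rm U}=\frac{MN+M+N}{M(N+2)}.
\end{equation}
Expanding the identity in Dicke states shows that it too has the form \eqref{eq:beta}, with $0\le s\le M-N$ and
\begin{equation}
\gamma_{k,s}^2=\frac{N+1}{M+1}\binom Nk\binom{M-N}{s}\binom{M}{k+s}^{-1}.
\label{eq:gammaU}
\end{equation}

\section{The spin network cloner}
\label{sec:model}

With $n_i=\sigma_i^+\sigma_i^-$, our Hamiltonians are
\begin{equation}
H=\sum_{i<j}\left[J_{ij}(\sigma_i^+\sigma_j^-+\hc)+K_{ij}n_in_j\right]+\sum_iB_in_i ,
\label{eq:H}
\end{equation}
with real, time-independent coefficients. This is the $XXZ$ model with local fields and an anisotropy that varies from bond to bond. The same two kinds of bond appear in the Josephson circuit of Ref.~\cite{DC2}.

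The network contains a \emph{register} of $L$ spins, which holds the input and later the output. All our cloners, except for a small one in Sec.~\ref{sec:univ}, come from the following statement.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\{\ket{\alpha_k}\}$ and $\{\ket{\beta_k}\}$ be two orthonormal families of $r$ register states with real amplitudes. Suppose that $\ket{\alpha_k}$ and $\ket{\beta_k}$ have the same weight $w_k$, and that each state has Schmidt rank at most $D$ across every cut $1,\dots,i\,|\,i+1,\dots,L$. Then there are a network \eqref{eq:H} of $O(rL(L+D))$ spins, a time $T$, and states $\ket A,\ket{A'}$ of the spins outside the register, such that}
\begin{equation}
e^{-iHT}\ket{\alpha_k}\ket A=\ket{\beta_k}\ket{A'}\quad\text{\emph{for all }}k.
\label{eq:main}
\end{equation}
\emph{One can require either of the following.}

\emph{(a) In $\ket A$ one spin is in $\ket1$ and all the others are in $\ket0$.}

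\emph{(b) $\ket A$ is as in (a) apart from $2L^2$ singlet pairs, all coefficients of $H$ are bounded by an absolute constant, and $T=O(L^2)$.}

\subsection{The pointer}

We divide the spins into \emph{data} spins, which include the register, and \emph{pointer} spins. No $XY$ bond joins the two groups, and the pointer spins hold exactly one excitation. The terms acting on the data alone are $XY$ bonds, whose sum we call $H_d$.

We describe the pointer by a graph whose nodes form an orthonormal basis of its one-excitation space. A node may carry an energy, which is zero unless stated otherwise. A bond between nodes $y,y'$ is a term
\begin{equation}
(\ket y\bra{y'}+\ket{y'}\bra y)\otimes V .
\label{eq:bond}
\end{equation}
The bond is \emph{plain} if $V$ is a real number. It is \emph{conditional} if $V$ is a real linear combination of the identity and of data occupations $n_i$.

Every graph in which no node belongs to two conditional bonds has the form \eqref{eq:H}. Following Ref.~\cite{Nagaj}, assign two pointer spins $1,2$ to each conditional bond and let $\ket y,\ket{y'}=(\ket{10}\pm\ket{01})/\sqrt2$. Then Eq.~\eqref{eq:bond} equals $(n_1-n_2)V$, which consists of Ising bonds and fields. Every other node is a single spin. The plain bonds and energies form a real symmetric matrix, also in the spin basis, so they are $XY$ bonds and fields.

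We call a sequence of orthonormal states a \emph{track} if $H$ acts on it as a uniform chain, $Hf_t=f_{t-1}+f_{t+1}$, apart from what is attached at its ends. To build tracks we arrange nodes in layers of equal size, and call the label of a node within its layer the \emph{memory}. Consecutive layers can be joined in two ways:
\begin{itemize}
\item by plain bonds whose strengths form an orthogonal matrix $O$;
\item by one bond for each memory value, with $V=1$ or $V=1-2\nu$, where $\nu$ is a sum of occupations that takes only the values $0,1$ on the states considered.
\end{itemize}
In both cases $H$ contains $\ket{t+1}\bra t\otimes U_t+\hc$, with $U_t$ unitary on memory and data. The states $\ket t\otimes U_{t-1}\cdots U_0\ket\xi$ thus form a track for $H-H_d$. A real symmetric orthogonal matrix can be written as $O\,\mathrm{diag}(\pm1)\,O^T$. It can therefore be applied to the memory, conditionally on $\nu=1$, in three steps of which only the middle one is conditional.

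\subsection{Counter and readers}

\underline{Counter -} The pointer starts on a node $u$, which has memory $0$ in the first of a series of layers with memory in $\mathbb Z_{L+1}$. Let $\nu_i$ be a sum of occupations equal to the initial value of the $i$th register spin. For each $i$ we apply $a\mapsto-a$ and then $a\mapsto1-a$, conditionally on $\nu_i=1$. This adds $\nu_i$ to the memory. After $6L$ steps the pointer is on the node labeled by the weight $w$. From there each weight has its own branch of the graph.

\underline{Gates -} In both constructions the data include $L$ \emph{storage sites} and $L$ \emph{stack sites}. Each site is either empty or holds one excitation, and its occupation is a sum of operators $n_i$. The stack starts empty. A \emph{gate} from site $i$ to site $j$ is a subgraph of fixed size, attached by plain bonds to two nodes ``in'' and ``out''. If $i$ is occupied and $j$ is empty, it provides a six-step track which takes the pointer from ``in'' to ``out'' and the excitation from $i$ to $j$. Between gates the sites are at rest: their state is annihilated by $H_d$. Sites and gates are built in Secs.~\ref{sec:singlet} and \ref{sec:product}.

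\underline{Readers -} Fix $w$, and suppose that the storage sites hold one of the $r_w$ states $\ket{\alpha_k}$ of weight $w$. Let $\mathcal S_i$ be spanned by the vectors obtained from these $r_w$ states by fixing the values of sites $i+1,\dots,L$. Then $\dim\mathcal S_i\le r_wD$ and $\mathcal S_i\subset\mathcal S_{i-1}\otimes\mathbb C^2$. The spanning vectors are real and have definite weights, so $\mathcal S_i$ has a real orthonormal basis $\ket{\phi^i_a}$ with definite weights $w^i_a$. We take $\phi^0_1=1$, and the $\ket{\alpha_k}$ themselves for $i=L$. Write
\begin{equation}
\ket{\phi^i_b}=\sum_{a}\sum_{z=0,1}O^i_{b0,az}\ket{\phi^{i-1}_a}\ket z .
\label{eq:mps}
\end{equation}
The coefficients form orthonormal rows, which we complete to an orthogonal matrix $O^i$ of size $2r_wD$.

The reader has memory $(a,z)$ and is entered at $(1,0)$. Its $i$th stage has ten steps.
\begin{enumerate}
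\item Three steps flip $z$ if storage site $i$ is occupied.
\item Each node $(a,1)$ with $a\le\dim\mathcal S_{i-1}$ is followed by a gate from storage site $i$ to stack site $w^{i-1}_a+1$. Every other node is followed by six plain unit bonds.
\item One step applies $O^i$.
\end{enumerate}

We claim that if the first $i$ storage sites initially hold $\ket{\phi^i_b}$, then after $i$ stages they are empty, exactly the first $w^i_b$ stack sites are occupied, and the memory is $(b,0)$. Assume this for $i-1$ and use Eq.~\eqref{eq:mps}. In the term $(a,z)$, part 1 sets the memory to $(a,z)$. If $z=1$ the gate finds its source occupied and its target empty. After part 2 site $i$ is empty and the stack has height $w^{i-1}_a+z$, which equals $w^i_b$ in every nonzero term. The stack therefore factors out, and part 3 turns the memory into $(b,0)$. This proves the claim.

The track of $\ket{\alpha_k}$ thus ends with the pointer on a node $p_k$, its \emph{port}. The data are then in a state $\ket{\Sigma_w}$ which depends only on $w$ and is annihilated by $H_d$.

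\subsection{Exact transfer}
\label{sec:transfer}

In Secs.~\ref{sec:singlet} and \ref{sec:product} these parts are assembled into a half network with the following property, where $\ket\Omega$ is the initial state of the data outside the register.

\medskip
\noindent(P) \emph{For each $w$ there are a real symmetric matrix $H_w$ of size $m=O(L^2)$, a real unit vector $p$ which is cyclic for $H_w$, and a unit vector $v$, all depending only on $L$ and $w$. For each $k$ with $w_k=w$ there is an isometry $W_k$ such that $HW_k=W_kH_w$ and}
\begin{equation}
W_kv=\ket{\alpha_k}\ket\Omega\ket u,\qquad W_kp=\ket{\Sigma_w}\ket{p_k}.
\end{equation}

Cyclic means that the vectors $H_w^jp$ span the space. We now show that (P) implies Eq.~\eqref{eq:main}. A \emph{tail} is a finite chain with real bonds and energies, possibly empty, attached to $p$ by a single bond.

\medskip
\noindent\textbf{Lemma.} \emph{For every sufficiently small $\delta>0$ and every lattice $\Lambda=\lambda+\delta\mathbb Z$, there is a tail of at most $m$ nodes for which all eigenvalues of the extended matrix lie in $\Lambda$. If $H_w$ is a chain with unit bonds and zero energies that ends at $p$, it suffices that}
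\begin{equation}
\delta\le\frac{4}{\pi^2(2m+1)^2},
\label{eq:delta}
\end{equation}
\emph{and the entries of the tail are at most $2$ in modulus.}

\medskip
\underline{Proof -} We use positive quadrature on prescribed nodes, in the manner of Ref.~\cite{MNW}. Orthonormalizing $p,H_wp,\dots$ and reversing the order turns $H_w$ into a tridiagonal matrix with positive bonds and last basis vector $p$. Continue it to a semi-infinite chain with unit bonds and zero energies. The spectral measure $\mu$ of the first basis vector has infinite support, contained in some interval $[-\rho,\rho]$.

We first show that for real polynomials $P$ of degree at most $2m-1$,
\begin{equation}
P\ge0\ \text{on}\ \Lambda\cap[-\rho,\rho]\ \Longrightarrow\ \int P\,d\mu\ge0 .
\label{eq:pos}
\end{equation}
If this failed for a sequence of lattices with $\delta\to0$, a subsequence of normalized counterexamples would converge to a nonzero $P\ge0$ on $[-\rho,\rho]$ with $\int P\,d\mu\le0$. That is impossible because the support of $\mu$ is infinite.

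For the uniform chain $\rho=2$ and $\int P\,d\mu=\frac2\pi\int_0^\pi g\,d\theta$, where $g(\theta)=P(2\cos\theta)\sin^2\theta$ is an even trigonometric polynomial of degree at most $2m+1$. It is nonnegative at $0$, at $\pi$, and wherever $2\cos\theta\in\Lambda$. Two consecutive such points at distance $\Delta$ satisfy
\[
\delta\ge4\sin^2(\Delta/2)\ge4\Delta^2/\pi^2 ,
\]
so Eq.~\eqref{eq:delta} gives $\Delta\le1/(2m+1)$. Between them the negative part $g_-$ is at most half the variation of $g$. Bernstein's inequality $\int|g'|\le(2m+1)\int|g|$~\cite{Zygmund} then yields
\[
\int_0^\pi g_-\le\frac{1}{2(2m+1)}\int_0^\pi|g'|\le\frac12\int_0^\pi|g| .
\]
Hence $\int g=\int|g|-2\int g_-\ge0$, which is Eq.~\eqref{eq:pos}.

By Eq.~\eqref{eq:pos} and Farkas' lemma, there is a positive measure $\mu'$ on $\Lambda\cap[-\rho,\rho]$ with the same moments as $\mu$ up to order $2m-1$. By Carath\'eodory's theorem it can be chosen with at most $2m$ atoms. It has at least $m$, since $\int P^2d\mu'>0$ for every nonzero $P$ of degree below $m$. Consider multiplication by the variable in the basis of orthonormal polynomials of $\mu'$. This is a tridiagonal matrix of norm at most $\rho$ whose eigenvalues are the atoms. Its leading $m\times m$ block is fixed by the moments up to order $2m-1$, and so equals $H_w$. The remainder is the tail. $\square$

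\medskip
Build a second half network from the states $\ket{\beta_k}$, using the same data spins and new pointer nodes. Call its starting node, ports and isometries $u'$, $p'_k$ and $W'_k$. Choose $T$ so large that the Lemma applies with $\delta=2\pi/T$ for every $w$. For each $k$ attach two tails of pointer nodes by plain bonds:
\begin{itemize}
\item to $(\ket{p_k}+\ket{p'_k})/\sqrt2$, the tail for $\Lambda=\delta\mathbb Z$;
\item to $(\ket{p_k}-\ket{p'_k})/\sqrt2$, the tail for $\Lambda=\delta(\mathbb Z+\frac12)$.
\end{itemize}
The data are in the same state $\ket{\Sigma_w}$ at both ports. The range of $W_k\pm W'_k$, together with the corresponding tail tensored with $\ket{\Sigma_w}$, is therefore invariant under $H$. On this subspace $e^{-iHT}=\pm1$, so
\begin{equation}
e^{-iHT}(W_k\pm W'_k)v=\pm(W_k\pm W'_k)v .
\end{equation}
Adding the two equations gives $e^{-iHT}W_kv=W'_kv$. This is Eq.~\eqref{eq:main}, with $\ket A=\ket\Omega\ket u$ and $\ket{A'}=\ket\Omega\ket{u'}$. The node $u$ has only plain bonds, so it is a single spin.

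The counters have $O(L^2)$ nodes, the readers $O(rLD)$ and the tails $O(rL^2)$. The parts introduced below add $O(rL^2)$ spins, which gives the size stated in the Theorem.

\section{Networks with singlet pairs}
\label{sec:singlet}

For part (b) the storage sites are the register spins, the stack sites are $L$ further spins, and $\nu_i=n_i$. For each storage site $i$, stack site $j$ and sign $\eta=\pm1$ we add a pair of data spins $1,2$ with the coupling
\begin{equation}
\tfrac12\left[(\sigma_1^++\sigma_2^+)(\sigma_i^-+\eta\sigma_j^-)+\hc\right].
\label{eq:dimer}
\end{equation}
These terms make up $H_d$. Each pair starts in the singlet, which is annihilated by $\sigma_1^\pm+\sigma_2^\pm$. So $H_d$ vanishes, whatever the state of the sites, as long as all pairs are singlets.

A gate from $i$ to $j$ has four inner nodes $y_\eta,y'_\eta$. Plain bonds join $y_\eta$ to ``in'' with strength $1/\sqrt2$ and to ``out'' with strength $\eta/\sqrt2$. A conditional bond joins $y_\eta$ to $y'_\eta$, with $V=n_1-n_2$ on the pair $(i,j,\eta)$. This operator exchanges the singlet with $\ket\tau=(\ket{10}+\ket{01})/\sqrt2$ and annihilates $\ket{00}$ and $\ket{11}$.

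Let
\[
\ket{\zeta_\eta}=\frac{\ket{11}_\eta\ket{00}_{ij}+\eta\ket{00}_\eta\ket{11}_{ij}}{\sqrt2}.
\]
The coupling \eqref{eq:dimer} acts as
\begin{align*}
\ket\tau_\eta\ket{10}_{ij}&\mapsto\ket{\zeta_\eta},\qquad
\ket\tau_\eta\ket{01}_{ij}\mapsto\eta\ket{\zeta_\eta},\\
\ket{\zeta_\eta}&\mapsto\ket\tau_\eta(\ket{10}+\eta\ket{01})_{ij}.
\end{align*}
Hence the following states, in which all pairs not shown are singlets, form a track:
\begin{align}
f_0&=\ket{\mathrm{in}}\ket{10}_{ij},\nonumber\\
f_1&=2^{-1/2}\textstyle\sum_\eta\ket{y_\eta}\ket{10}_{ij},\nonumber\\
f_2&=2^{-1/2}\textstyle\sum_\eta\ket{y'_\eta}\ket\tau_\eta\ket{10}_{ij},\nonumber\\
f_3&=2^{-1/2}\textstyle\sum_\eta\ket{y'_\eta}\ket{\zeta_\eta},\\
f_4&=2^{-1/2}\textstyle\sum_\eta\eta\ket{y'_\eta}\ket\tau_\eta\ket{01}_{ij},\nonumber\\
f_5&=2^{-1/2}\textstyle\sum_\eta\eta\ket{y_\eta}\ket{01}_{ij},\nonumber\\
f_6&=\ket{\mathrm{out}}\ket{01}_{ij}.\nonumber
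\end{align}
The amplitudes from $f_1$ to ``out'' and from $f_5$ to ``in'' cancel in the sum over $\eta$.

Join node $w$ of the last layer of the counter to the entrance of the reader for weight $w$ by a unit bond. Each state $\ket{\alpha_k}\ket\Omega\ket u$ then begins a track of $m=16L+2$ states which ends at its port. So (P) holds with $H_w$ a uniform chain, and by Eq.~\eqref{eq:delta} we may take
\begin{equation}
T=\tfrac12\pi^3(32L+5)^2 .
\end{equation}
All bond strengths and node energies are bounded. They remain so in the spin basis, because the change of basis mixes nodes only in pairs. This proves part (b).

\section{Networks with a product blank}
\label{sec:product}

Without singlets to shield them, the excitations of the register start moving at time zero. We confine each to a small region of its own until the pointer captures it.

\subsection{Cells and gates}

Let $h$ be the least power of two with $h\ge L+2$. A \emph{cell} is a set of $h$ data spins. Its \emph{modes} are the one-excitation states created by
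\begin{equation}
A_\chi^+=h^{-1/2}\sum_{l=1}^h\chi_l\,\sigma_l^+ ,
\end{equation}
where $\chi$ runs over the rows of a Hadamard matrix with first row $(1,\dots,1)$. We call the mode of that row \emph{uniform}. No cell will ever hold two excitations. The operator $A^-_\chi$ annihilates the empty cell and every mode other than $\chi$. The operator $V_\chi=\sum_l\chi_ln_l$ exchanges the mode $\chi$ with the uniform mode and annihilates the empty cell.

A \emph{link} between two cells is the $XY$ coupling
\begin{equation}
2^{-1/2}(A^-_\chi A'^{+}_{\chi'}+\hc),
\label{eq:link}
\end{equation}
where $\chi$ and $\chi'$ are nonuniform modes of the two cells, reserved for this link. Excitations in uniform modes do not feel the links. They are trapped by destructive interference, as in an Aharonov--Bohm cage~\cite{Vidal}.

To register spin $i$ we associate an inlet cell $I_i$ and a storage cell $C_i$, and we call the three together the $i$th \emph{column}. There are also $L$ stack cells. The operator $H_d$ consists of
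\begin{itemize}
\item a unit coupling between register spin $i$ and the uniform mode of $I_i$;
\item a link between $I_i$ and $C_i$;
\item a link between every storage cell and every stack cell.
\end{itemize}
All cells start empty, so $\ket\Omega=\ket{0\cdots0}$. The storage and stack sites are the corresponding cells, with any excitation in the uniform mode. For $\nu_i$ we take the total occupation of column $i$.

The gate along a link \eqref{eq:link} is a path with nodes in, $y_1,y_2,y_3,y_4$, out. Its five bonds are, in order,
\begin{equation}
1,\quad V_\chi,\quad 2^{-1/2},\quad V'_{\chi'},\quad 1 .
\end{equation}
Denote the uniform modes of the two cells by $o$ and $o'$. For a gate from an occupied storage cell to an empty stack cell, the track is
\begin{multline}
\ket{\mathrm{in},o},\ \ket{y_1,o},\ \ket{y_2,\chi},\
\frac{\ket{y_3,\chi}+\ket{y_2,\chi'}}{\sqrt2},\\
\ket{y_3,\chi'},\ \ket{y_4,o'},\ \ket{\mathrm{out},o'} .
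\end{multline}
The middle state has no other neighbors, because in each of its terms the adjacent conditional bond refers to the empty cell.

\subsection{Capturing the excitations}

Between the counter and the reader for weight $w$ we insert $w+1$ nodes, the \emph{hubs} $0,\dots,w$. Unit bonds join hub $0$ to node $w$ of the last counter layer, and hub $w$ to the entrance of the reader. Hubs $j$ and $j+1$ are joined by $L$ gates in parallel, one along each link from $I_i$ to $C_i$. For $j<w$, hub $j$ has an energy $\epsilon_j$ and all inner nodes of the gates after it have an energy $\epsilon'_j$. These are chosen below.

Let the register start in a basis string $x$ of weight $w$. Then $w$ columns hold one excitation each. Such an excitation is \emph{loose} if it is on the register spin (state $\mathsf q$) or in the uniform mode of the inlet (state $\mathsf e$). It is \emph{caught} if it is in the uniform mode of the storage cell (state $\mathsf c$). On these states $H_d$ acts as
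\begin{equation}
X=\sum_i\left(\ket{\mathsf q}\bra{\mathsf e}+\ket{\mathsf e}\bra{\mathsf q}\right)_i .
\end{equation}
Consider the span of the following states, in which the occupied columns are those of $x$ and the stack is empty.
\begin{enumerate}
\item The pointer is in the $t$th state of the counter track of $x$, and all excitations are loose.
\item The pointer is on hub $j$ or on a gate node adjacent to it. Exactly $j$ excitations are caught and the others are loose.
\item The pointer is on $y_2$ or $y_3$ in the gate of an occupied column $i$ between hubs $j$ and $j+1$. The excitation of column $i$ is in one of the two modes of the link. Exactly $j$ others are caught and the rest are loose.
\end{enumerate}
This span is invariant under $H$, apart from the bond from hub $w$ to the reader. Indeed $\nu_i=x_i$ throughout, the hop from $y_1$ to $y_2$ requires column $i$ to be in $\mathsf e$, and the hop from $y_4$ to $y_3$ requires it to be in $\mathsf c$.

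The restriction of $H$ is the same for all $x$ of weight $w$, up to relabeling the columns and their gates. It commutes with permutations of the occupied columns and of the empty columns, where the gates are permuted along with the columns and the index $t$ is left fixed. Let $\mathcal X$ be the subspace of vectors invariant under these permutations. Up to symmetry, a basis state is specified by one of $O(L)$ pointer positions, the number of excitations in $\mathsf e$, and the state of the column whose gate is being visited. Hence $\dim\mathcal X=O(L^2)$.

The space $\mathcal X$ contains the initial state $v$, which has $t=0$ and all excitations in $\mathsf q$. It contains a single state at hub $w$, in which $x$ sits in the storage sites and the register and inlets are empty. Attach to this state a uniform chain of $10L+1$ nodes, with last vector $p$, and call the resulting matrix $\widetilde H_w$.

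Let $W_x$ embed $\mathcal X$ in the network for the string $x$. Different strings give orthogonal ranges. Define $W_k$ as $\sum_x\langle x\ket{\alpha_k}W_x$ on $\mathcal X$, and let it send the added chain to the reader track of $\ket{\alpha_k}$. Then $W_k$ is an isometry, $HW_k=W_k\widetilde H_w$, and $W_kv$ and $W_kp$ are as in (P).

We take $H_w$ to be the restriction of $\widetilde H_w$ to the cyclic subspace of $p$. It remains to choose the energies so that this subspace contains $v$. Equivalently, every eigenvector orthogonal to $p$ must be orthogonal to $v$.

\subsection{Choice of the energies}

Let $\mathcal Z_j$, $\mathcal H_j$ and $\mathcal G_j$ be the parts of $\mathcal X$ in which the pointer is, respectively, strictly before hub $j$, on hub $j$, and inside the gates between hubs $j$ and $j+1$. Thus
\[
\mathcal Z_{j+1}=\mathcal Z_j\oplus\mathcal H_j\oplus\mathcal G_j .
\]
Let $\Gamma_j$ be the block of $\widetilde H_w$ from $\mathcal Z_j$ to $\mathcal H_j$. We prove the following by induction, choosing the energies as we go.

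\medskip
\noindent(S$_j$) \emph{Every eigenvector $\psi$ of the diagonal block on $\mathcal Z_j$ with $\Gamma_j\psi=0$ is orthogonal to $v$.}

\medskip
For $j=0$ the condition $\Gamma_0\psi=0$ says that $\psi$ vanishes on the last layer of the counter. The eigenvalue equation then makes it vanish on each earlier layer in turn, so there is no such eigenvector.

Assume (S$_j$) with $j<w$. Choose $\epsilon'_j$ so that the diagonal blocks on $\mathcal G_j$ and $\mathcal Z_j$ have no common eigenvalue. Let $\psi=(z,f,g)$ be an eigenvector of the block on $\mathcal Z_{j+1}$, with eigenvalue $E$ and $\Gamma_{j+1}\psi=0$.

Suppose first that $f=0$. Then $z$ and $g$ solve the eigenvalue equations of their own blocks, so one of them vanishes. If $z=0$, then $\psi\perp v$. If $g=0$, the equation at hub $j$ gives $\Gamma_jz=0$, and $\psi\perp v$ by (S$_j$).

We now show that $f\ne0$ is possible for only finitely many values of $\epsilon_j$. Let $H'$ be the diagonal block on $\mathcal Z_j\oplus\mathcal G_j$, and let $Y$ be the block from $\mathcal H_j$ to that space. If $E\neq0$ is not an eigenvalue of $H'$, then $(z,g)=(E-H')^{-1}Yf$, and
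\begin{equation}
G(E)f=(E-\epsilon_j)f,\qquad R(E)f=0,
\label{eq:GR}
\end{equation}
where
\begin{align}
G(E)&=X+Y^T(E-H')^{-1}Y,\\
R(E)&=E^5\,\Gamma_{j+1}(E-H')^{-1}Y .
\end{align}
These matrices are rational in $E$ and do not depend on $\epsilon_j$. Passing from $y_1$ to $y_4$ takes at least four applications of $H'$: three pointer hops and one hop along the link. The two middle moves can occur in either order, each order with amplitude $1/2$. Therefore
\begin{equation}
G(\infty)=X,\qquad R(\infty)=\sum_i\ket{\mathsf c}\bra{\mathsf e}_i .
\end{equation}

The space $\mathcal H_j$ has one basis vector for each number $0,\dots,w-j$ of excitations in $\mathsf e$. The kernel of $R(\infty)$ is spanned by the first of these, which is not an eigenvector of $X$ because $w>j$. The common kernel of the matrices $RG^l$, $0\le l\le w-j$, is invariant under $G$ by the Cayley--Hamilton theorem and is contained in the kernel of $R$. It is therefore trivial at $E=\infty$. Some maximal minor of these stacked matrices is thus a nonzero rational function of $E$, and the common kernel is trivial for all but finitely many $E$.

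A solution $f$ of Eq.~\eqref{eq:GR} lies in that common kernel. So $f\ne0$ forces $E$ into a finite set that does not depend on $\epsilon_j$. Fix $E$ in this set. Eigenvectors with eigenvalue $E$ for two different values $\epsilon_j$ and $\tilde\epsilon_j$ have hub components that satisfy
\[
(\epsilon_j-\tilde\epsilon_j)\langle\tilde f\ket f=0 .
\]
At most $\dim\mathcal H_j$ values of $\epsilon_j$ can thus have $f\ne0$ at this $E$. Choosing $\epsilon_j$ outside a finite set proves (S$_{j+1}$).

Finally, let $\psi$ be an eigenvector of $\widetilde H_w$ orthogonal to $p$. The eigenvalue equation along the added chain shows that $\psi$ vanishes there and on hub $w$. The equation at hub $w$ gives $\Gamma_w\psi=0$, and (S$_w$) gives $\psi\perp v$. The energies chosen depend only on $L$ and $w$. This establishes (P) and proves part (a).

\section{$N\to M$ phase covariant cloning}
\label{sec:pcc}

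Fix $0\le Q\le M$ and amplitudes $\gamma_{k,s}$ supported on $s\le Q$. Take a register of $L=M+N+Q$ spins, the first $M$ of which will be the clones. For $-N\le s\le Q$ let
\begin{equation}
\ket{e_s}=\ket1^{\otimes(Q-s)}\ket0^{\otimes(N+s)} .
\end{equation}
Let $\ket{\beta_k}$ be given by Eq.~\eqref{eq:beta}, and let
\begin{equation}
\ket{\alpha_k}=\ket{N,k}\ket0^{\otimes(M-N)}\ket{e_0},\qquad k=0,\dots,N .
\end{equation}
Both families are real and orthonormal, with $w_k=k+Q$.

Across a cut through the clones, the left part of $\ket{\beta_k}$ lies in a symmetric subspace of dimension at most $M+1$. Across any later cut, $\ket{\beta_k}$ is a sum of at most $M+1$ products. The Schmidt ranks of $\ket{\alpha_k}$ are at most $N+1$. The Theorem therefore applies with $r=N+1$, $D=M+1$ and $L\le3M$.

Taking $Q=M$ and the amplitudes that maximize Eq.~\eqref{eq:bound}, we obtain our main result. \emph{For all $N<M$, a static network \eqref{eq:H} of $O(NM^2)$ spins, with a blank that is a product of states $\ket0$ and $\ket1$, produces $M$ clones with}
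\begin{equation}
\fid=\fid_{\rm PCC}
\end{equation}
\emph{for every equatorial input. With singlet pairs in the blank, the same holds with bounded couplings at a time $O(M^2)$.} In the $2\to8$ case, for example, the fidelity $0.786$ of Ref.~\cite{DC2} is raised to $\frac12+\frac{\sqrt{10}}8\simeq0.895$.

\underline{Excitations in the blank -} For general $Q$, the product blank holds $Q+1$ excitations, one of which is the pointer, and the network attains $\fid_Q$. By Sec.~\ref{sec:opt}, no weight-conserving dynamics exceeds $\fid_Q$ with $Q$ excitations. For any target fidelity, our networks thus use at most one excitation more than is necessary.

For $N=1$ we have $\sum_s\gamma_{0,s}\gamma_{1,s}\le1$, and Eq.~\eqref{eq:bound} gives
\begin{equation}
\fid_Q=\frac12+\frac{\sqrt{(Q+1)(M-Q)}}{2M},\qquad Q\le\frac{M-1}2 .
\end{equation}
At $Q=0$ this is the fidelity of the $XY$ star of Ref.~\cite{DC2}. That star is therefore the best weight-conserving network with a polarized blank for every $M$, even among those with multi-spin couplings. What it lacks is excitations: the optimum needs at least $\lfloor(M-1)/2\rfloor$.

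\section{$N\to M$ universal cloning}
\label{sec:univ}

Apply the construction of Sec.~\ref{sec:pcc} with $Q=M-N$ and the amplitudes \eqref{eq:gammaU}. Equation~\eqref{eq:main} holds with no relative phases and with $\ket{A'}$ independent of $k$, so the network realizes the channel \eqref{eq:werner} itself. Every clone of every pure input has fidelity $\fid_{\rm U}$. The bounds on the size, and on the time when singlets are used, are the same as before.

\underline{A small network for $M=N+1$ -} In this case $N+2$ spins with isotropic Heisenberg couplings suffice. Let two blank spins $b,c$ start in a singlet, and consider the star
\begin{equation}
H=\frac{1}{2(N+1)}\sum_{i=1}^N\vec\sigma_i\cdot\vec\sigma_b-\frac14\,\vec\sigma_b\cdot\vec\sigma_c .
\end{equation}
The originals stay in their symmetric subspace. There $H=P_{N+1}+P_s$ up to a constant, where $P_{N+1}$ symmetrizes the originals with $b$ and $P_s$ projects $b,c$ on the singlet. This is a sum of two projectors, as in the analog search of Farhi and Gutmann~\cite{FG}.

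Let $\xi$ be the initial state. By rotational invariance, $\mathrm{Tr}_bP_{N+1}$ equals $(N+2)/(N+1)$ times the identity of the symmetric subspace. Hence
\[
P_sP_{N+1}\xi=\kappa^2\xi,\qquad\kappa^2=\frac{N+2}{2(N+1)} .
\]
With $\xi'=P_{N+1}\xi/\kappa$ we find $H\xi=\xi+\kappa\xi'$ and $H\xi'=\xi'+\kappa\xi$. At the time $\pi/(2\kappa)<\pi/\sqrt2$ the state is $\xi'$, up to a phase that does not depend on the input. Tracing out $c$ gives Eq.~\eqref{eq:werner}. For $N=1$ the fidelity is $5/6$, as in the anisotropic three-spin network of Ref.~\cite{Chen}, against $13/18$ for the Heisenberg network of Ref.~\cite{DC2}.

\section{Cloning of qudits}
\label{sec:qudit}

As in Ref.~\cite{DC2}, we represent a qudit by $d$ spins that share one excitation. Consider either all pure inputs, or the inputs $d^{-1/2}\sum_le^{i\varphi_l}\ket l$ with arbitrary phases. Let $\mathcal C$ be an $N\to M$ channel that maximizes the average single-copy fidelity, or the average global fidelity, on the chosen set.

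Averaging $\mathcal C$ over the symmetry group of the inputs, over permutations of the clones and over complex conjugation preserves optimality. It also makes the fidelity the same for all inputs. Let $\ket k$ run over the occupation-number basis of the symmetric subspace of $N$ qudits. After the averaging, the positive matrix
\begin{equation}
\Theta=\sum_{k,k'}\mathcal C(\ket k\bra{k'})\otimes\ket k\bra{k'}
\end{equation}
is real and commutes with permutations of the clones, and so is its square root.

On $2M+N$ qudits define
\begin{equation}
\ket{\beta_k}=\sum_{x,y,k'}\bra{x,k}\Theta^{1/2}\ket{y,k'}\;\ket x\ket y\ket{k'},
\end{equation}
where $x,y$ are strings of length $M$. Tracing $\ket{\beta_k}\bra{\beta_{k'}}$ over the last two factors gives $\mathcal C(\ket k\bra{k'})$. In particular these real vectors are orthonormal. Let $\ket{\alpha_k}$ be $\ket k$ followed by $2M$ qudits in a fixed basis state. As spin states, all these vectors have weight $2M+N$, so the Theorem applies with $L=d(2M+N)$ and $r=\binom{N+d-1}{d-1}$.

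To bound $D$, order the qudits as $x_1,y_1,\dots,x_M,y_M$, followed by the last $N$. The state $\ket{\beta_k}$ is symmetric in the pairs $(x_i,y_i)$ and in the last $N$ qudits. At a cut between two such units, one side therefore lies in a symmetric subspace. A cut inside a unit increases the rank by a factor of at most $d^2$. The same reasoning applies to $\ket{\alpha_k}$, and we may take
\begin{equation}
D=d^2\binom{M+d^2-1}{d^2-1}.
\end{equation}
The optimal universal and phase covariant qudit cloners are thus realized exactly for all $N$, $M$ and $d$, from a product blank. For fixed $d$ the number of spins is polynomial in $M$. With singlet pairs the time is $O(d^2M^2)$.

\section{Conclusions}
\label{sec:concl}

Giving up external control costs no cloning fidelity. Static two-spin couplings and a product blank suffice for exactly optimal phase covariant and universal cloning, for all numbers of originals and copies and in every dimension. For equatorial qubits, the fidelity within reach is set by the number of excitations in the blank, and our networks need at most one more than the minimum.

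The costs lie elsewhere. Except for the $N\to N+1$ star, our networks are larger than those of Refs.~\cite{DC2,Chen,Jiang}, and their bonds are individually engineered and not geometrically local. With singlet pairs our cloning time grows as $M^2$, whereas the times in those works do not grow with $M$. With a product blank we have proved only that the time is finite. We have not studied noise, so we make no claim that the robustness found in Ref.~\cite{DC2} carries over. It remains open whether a product blank allows exactly optimal cloning in polynomial time, and whether the Ising bonds can be dispensed with.

\end{document}
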